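\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\imi}{\mathsf{i}}
\newcommand{\FT}{\mathsf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Solutions of the beta pentagon relation]{On exponentially decaying solutions of the beta pentagon relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashaev showed that two functions of the Faddeev type produce a solution of the beta pentagon relation over $\R$. We prove the converse: up to a unique dilation, every solution that decays exponentially together with its Fourier transform is obtained in this way. Over $\R^n$, all such solutions are built from Gaussians and one-variable functions of the Faddeev type.
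\end{abstract}
\maketitle

\section{Introduction}
A state integral model on triangulated three-manifolds starts from tetrahedral weights compatible with Pachner's 2-3 move. For the models of \cite{KLV,AK2}, whose states live on edges, the compatibility is a five term integral identity, which Kashaev singled out in \cite{K}. Write $[4]=\{0,1,2,3,4\}$. A function $\phi\colon[4]\times\R^n\times\R^n\to\C$ is of the \emph{beta pentagon type} over $\R^n$ if
\begin{multline}\label{beta}
\phi_1(x,y)\phi_3(u,v)\\=\int_{\R^n}\phi_4(u+y,v-z)\phi_2(x+y+u+v-z,z)\phi_0(x+v,y-z)\,dz.
\end{multline}
A function $f\colon[4]\times\R\to\C$ is of the \emph{Faddeev type} if
\begin{equation}\label{op}
f_1(\mathsf p)f_3(\mathsf q)=f_4(\mathsf q)f_2(\mathsf p+\mathsf q)f_0(\mathsf p),\qquad[\mathsf p,\mathsf q]=(2\pi\imi)^{-1},
\end{equation}
the basic example being Faddeev's quantum dilogarithm \cite{F}. According to \cite[Theorem~2]{K}, if $f$ and $g$ are of the Faddeev type, then
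\begin{equation}\label{wigner}
\varphi^{f,g}_j(x,y)=\int_\R e^{2\pi\imi yt}f_j\Big(t+\frac x2\Big)\bar g_j\Big(t-\frac x2\Big)dt
\end{equation}
is of the beta pentagon type over $\R$.

Andersen and Kashaev extended this theorem to self-dual locally compact abelian groups with division by two \cite[Theorem~6]{AK3}, and Garoufalidis and Kashaev treated groups without such division \cite[Appendix~B]{GK1}. Further quantum dilogarithms have been found over local fields \cite{GK2} and finite groups \cite{RW}. These results supply solutions of pentagon relations. We know of no earlier answer to the question of which solutions of \eqref{beta} are missed by \eqref{wigner}.

We answer it in the following class. Let $\cE$ be the space of continuous functions which, together with their Fourier transforms, are $O(e^{-\delta|x|})$ for some $\delta>0$. A family of five functions is \emph{regular} if each of them is a nonzero element of $\cE$. Quantum dilogarithms with positive dihedral angles are of this kind (Example~\ref{ex:dilog}).

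Theorem~\ref{thm2} says that the regular solutions over $\R$ are exactly the regular families $\lambda\varphi^{f,g}_j(\lambda x,\lambda y)$. The dilation $\lambda$ is determined by the solution, and it is real unless $f$ and $g$ are both Gaussian. We deduce this from Theorem~\ref{thm1}: over a real quadratic space of any dimension and signature, a regular function of the Faddeev type is a product of a Gaussian solution and one-dimensional solutions. This also describes the regular solutions of \eqref{beta} for every $n$.

Some decay is necessary, because the solution given by Euler's beta function is not of the form \eqref{wigner} after any dilation (Example~\ref{ex:euler}). We have not been able to decide whether square integrability is enough, and we do not classify the one-dimensional factors.

\section{Some symmetries and estimates}
Let $V$ be a finite dimensional real vector space with a nondegenerate symmetric bilinear form $x\cdot y$, extended bilinearly to $V_\C$. An orthogonal basis with squares $\pm1$ provides a Euclidean norm and a Lebesgue measure. We put
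\[
\FT f(x)=\int_Ve^{2\pi\imi x\cdot y}f(y)\,dy,\qquad\tilde f=\FT^{-1}f,\qquad\gamma(x)=e^{\pi\imi x\cdot x}.
\]
Gradients refer to the form, so that $\partial_vF=v\cdot\nabla F$. The Hessian $H_F(x)$ is the operator $v\mapsto\partial_v\nabla F(x)$ on $V_\C$, which is symmetric for the form. The letter $C$ denotes various positive constants. A \emph{Gaussian} is an integrable exponential of a polynomial of degree two.

By \cite{CCK}, $\cE=\cE(V)$ is the Gelfand--Shilov space $S^1_1$. It consists of the functions that extend holomorphically to some tube $T_\delta=\{z\in V_\C:|\Im z|<\delta\}$ with a bound $Ce^{-\delta|z|}$. Thus $\cE$ is an algebra, stable under full and partial Fourier transformations, complex conjugation, invertible real affine substitutions, differentiation, and multiplication by polynomials and by $\gamma^{\pm1}$. If $f$ and $g$ are nonzero continuous functions of exponential decay, then
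\begin{equation}\label{corr}
\int_Vf(x)g(x+t)\,dx\not\equiv0,
\end{equation}
because their Fourier transforms are real analytic.

We say that a regular $f\colon[4]\times V\to\C$ is of the \emph{Faddeev type over $V$} if
\begin{equation}\label{fad}
\tilde f_1(x)\tilde f_3(y)=e^{-2\pi\imi x\cdot y}\int_V\tilde f_4(y-z)\tilde f_2(z)\tilde f_0(x-z)\gamma(z)\,dz.
\end{equation}
For $V=\R$ this is equivalent to \eqref{op} by \cite[Lemma~3]{K}. Put
\[
(a,b,c_1,c_2,c_3)=\big(\tilde f_1,\,f_3,\,f_0,\,f_4,\,\FT(\gamma\tilde f_2)\big).
\]
Multiplying \eqref{fad} by $e^{2\pi\imi x\cdot y}$ and applying $\FT$ in both variables, we obtain the equivalent relation
\begin{equation}\label{W}
W(s,t)\equiv\int_Va(x)b(x+t)e^{2\pi\imi x\cdot s}dx=c_1(s)c_2(t)c_3(s+t).
\end{equation}
By Fourier inversion it can also be written as
\begin{equation}\label{U}
a(x)b(x+t)=c_2(t)U(x,t),\qquad U(x,t)\equiv\int_Vc_1(s)c_3(s+t)e^{-2\pi\imi x\cdot s}ds.
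\end{equation}

A regular solution of \eqref{W} gives rise to two others:
\begin{equation}\label{sym}
(\tilde b,\ \FT a,\ c_2,\ c_1,\ c_3),\qquad
\big(b/\gamma,\ \gamma a,\ \gamma c_3,\ c_2(-\,\cdot\,),\ c_1/\gamma\big).
\end{equation}
Indeed, the corresponding integrals are $W(t,s)$ and $\gamma(s)\gamma(s+t)^{-1}W(s+t,-t)$.

We shall use Carath\'eodory's inequality in the following form. If $F$ is holomorphic in a tube and $\Re F<M$ there, then for every multi-index $\alpha\ne0$ and all real $x$
\begin{equation}\label{car}
|\partial^\alpha F(x)|\le C_\alpha\big(M-\Re F(x)\big).
\end{equation}
This follows from the one-variable inequality on discs centred at $x$ and polarization.

\begin{lemma}\label{logs}
For a regular solution of \eqref{W} we have $a=e^A$, $b=e^B$ and $c_j=e^{L_j}$, with $A$, $B$, $L_j$ holomorphic in a tube. On $V$, the functions $L_j$ and all their derivatives are $O(e^{\epsilon|x|})$ for every $\epsilon>0$.
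\end{lemma}
\begin{proof}
For small $\delta$, the function $U$ is holomorphic and bounded in $T_\delta\times T_\delta$, and \eqref{U} holds there. A zero $t_0\in T_\delta$ of $c_2$ would give $a(x)b(x+t_0)\equiv0$, which is impossible by analyticity. A zero $x_0\in T_\delta$ of $a$ would then give $U(x_0,t)\equiv0$, contrary to \eqref{corr}. By \eqref{sym}, none of the five functions vanishes in a sufficiently thin tube. So the logarithms exist, and
\begin{equation}\label{logU}
\log U(x,t)=A(x)+B(x+t)-L_2(t).
\end{equation}

The operator $(v\cdot\nabla_t)(w\cdot\nabla_x-w\cdot\nabla_t)$ takes $\log U$ to $\partial_v\partial_wL_2(t)$. Hence \eqref{car}, applied to $\log U$, gives
\[
\|H_{L_2}(t)\|\le C\Big(M-\log\sup_{x\in V}|U(x,t)|\Big),\qquad t\in V.
\]
A shift of the contour in \eqref{U} shows that $|U(x,t)|\le Ce^{-\delta|x|}$ for real $x,t$ and small $\delta$. Fourier inversion therefore yields
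\[
|c_1(-t/2)c_3(t/2)|\le\int_V|U(x,t)|\,dx\le C\sup_{x\in V}|U(x,t)|^{1/2}.
\]
Put $m(R)=1+\max_j\max_{|x|\le R}|\Re L_j(x)|$. We have shown that $\|H_{L_j}(t)\|\le Cm(|t|/2)$ for $j=2$. The symmetries \eqref{sym} preserve $m$, so the same holds for $j=1,3$. Taylor's formula gives $m(2R)\le CR^2m(R)$ for $R\ge1$, whence $\log m(2^k)=O(k^2)$. It remains to apply \eqref{car} to $L_j$.
\end{proof}

The next lemma extracts from \eqref{W} equations that are linear in the logarithms. They are empty when $\dim V=1$. Let $\cL=\{L_1,\ L_3+\pi\imi\,x\cdot x\}$, and for $F\in\{A,B\}$ and $x,\eta\in V$ define
\[
\omega_{F,x}(\eta)=\eta\wedge\big(\nabla F(x+\eta)-\nabla F(x)\big)\in\Lambda^2V_\C.
\]

\begin{lemma}\label{key}
For any $L\in\cL$, $F\in\{A,B\}$ and $x\in V$ there is a nowhere vanishing $\theta\in\cE$ such that $\Theta=\theta\,\omega_{F,x}$ has components in $\cE$ and
\begin{equation}\label{conv}
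\int_VL(s)\,\FT\Theta(s+y)\,ds=0,\qquad\forall y\in V.
\end{equation}
\end{lemma}
\begin{proof}
Consider the vector valued function
\[
\chi(x,z)=\int_V\nabla L_1(s)\,e^{-2\pi\imi x\cdot s}W(s,z-x)\,ds.
\]
By \eqref{W} we have $\nabla L_1(s)W=(\nabla_s-\nabla_t+\nabla L_2(t))W$, so that
\[
\chi(x,z)=\big(2\pi\imi x-\nabla B(z)+\nabla L_2(z-x)\big)a(x)b(z).
\]
The expression in brackets is a gradient in $x$ for fixed $z$, and a gradient in $z$ for fixed $x$. Consequently,
\begin{equation}\label{curl}
(\nabla_x-\nabla A(x))\wedge\chi=0,\qquad(\nabla_z-\nabla B(z))\wedge\chi=0.
\end{equation}
We substitute
\[
e^{-2\pi\imi x\cdot s}W(s,z-x)=\int_Va(x+\eta)b(z+\eta)e^{2\pi\imi\eta\cdot s}d\eta
\]
into the first equality of \eqref{curl} and integrate by parts in $s$. The result is
\[
\int_VL_1(s)\Big(\int_V\Theta(\eta)b(z+\eta)e^{2\pi\imi\eta\cdot s}d\eta\Big)ds=0,
\]
where
\[
\Theta(\eta)=a(x+\eta)\omega_{A,x}(\eta)=\eta\wedge\big(\nabla a(x+\eta)-a(x+\eta)\nabla A(x)\big).
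\]
The inner integral belongs to $\cE$ as a function of $(s,z)$. By Lemma~\ref{logs} we may multiply by $e^{-2\pi\imi y\cdot z}$ and integrate over $z$. This gives \eqref{conv} for $(L_1,A)$, multiplied by $\tilde b(y)$, and $\tilde b$ is nonzero on a dense set.

In the same way, the second equality of \eqref{curl} gives \eqref{conv} for $(L_1,B)$. For the other element of $\cL$ we use the second symmetry in \eqref{sym}, noting that $\omega_{F,x}$ is unchanged when a multiple of $x\cdot x$ is added to $F$.
\end{proof}

\section{Indecomposable functions of the Faddeev type}
Given an orthogonal decomposition $V=V'\oplus V''$, we say that a function \emph{splits} if it is the product of a function on $V'$ and a function on $V''$. If $f'$ and $f''$ are of the Faddeev type over $V'$ and $V''$, then $(f'\otimes f'')_j=f'_j\otimes f''_j$ is of the Faddeev type over $V$. We call $f$ \emph{indecomposable} if it is not such a product with $V',V''\ne0$.

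\begin{theorem}\label{thm1}
Let $f$ be a regular function of the Faddeev type over $V$. Then there is an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_r$, with $V_1,\dots,V_r$ one-dimensional, such that
\[
f=f^{(0)}\otimes f^{(1)}\otimes\dots\otimes f^{(r)}.
\]
Here $f^{(k)}$ is a regular function of the Faddeev type over $V_k$, the family $f^{(0)}$ consists of Gaussians, and the other families do not. The decomposition of $V$ is unique up to the order of the lines.
\end{theorem}

The cases $V_0=0$ and $r=0$ are allowed. The proof needs five lemmas.

\begin{lemma}\label{split}
Let $V=V'\oplus V''$ be an orthogonal decomposition. If $a$ and $b$ split, or if $c_1$ and $c_3$ split, then $f=f'\otimes f''$ with regular $f',f''$ of the Faddeev type. If $L_1$ and $L_3$ are polynomials of degree at most two, then $f$ is Gaussian.
\end{lemma}
\begin{proof}
If $a$ and $b$ split, then $W$ is a product of functions of $(s',t')$ and $(s'',t'')$. Taking mixed second derivatives of $\log W=L_1(s)+L_2(t)+L_3(s+t)$, we see that $c_3$, and then $c_1$ and $c_2$, split. If $c_1$ and $c_3$ split, the same argument applies to \eqref{logU}. Once all five functions split, their factors satisfy \eqref{W} up to two mutually inverse constants, which we absorb in the factors of $c_2$.

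Under the last assumption, $c_1$ and $c_3$ are Gaussians, so $\log U$ has degree at most two. By \eqref{logU}, the Hessians of $B$, $A$ and $L_2$ are constant.
\end{proof}

The use of Hadamard's factorization in the next lemma comes from the proof of Hudson's theorem \cite{H}. See \cite{GJM} for zero-free short-time Fourier transforms in general.

\begin{lemma}\label{hudson}
Let $h\in V$. If $|a(x)|\le Ce^{-\epsilon(h\cdot x)^2}$ on $V$ for some $\epsilon>0$, then $\partial_h^4L_1=\partial_h^4L_3=0$.
\end{lemma}
\begin{proof}
After decreasing $\epsilon$, we have $|a(x)|\le Ce^{-\epsilon(h\cdot x)^2-\epsilon|x|}$. For small $\delta$, the integral $W$ is thus holomorphic in the convex domain $\Omega=(T_\delta+\C h)\times T_\delta$. We claim that it has no zeros there.

Put $Z=W/c_2(t)$. Consider the vector fields $X=v\cdot\nabla_t$ and $Y=w\cdot(\nabla_s-\nabla_t)$ with $v,w\in V$. By \eqref{W} and analytic continuation, $XY\log Z=0$ wherever $Z\ne0$. If $Z$ has zeros, then near a generic zero $Z=g^m$ with $dg\ne0$, and $(Xg)(Yg)=0$ on the connected hypersurface $g=0$. So either all the fields $X$ or all the fields $Y$ are tangent to it. By analyticity, there is $(s_0,t_0)\in\Omega$ such that one of the functions
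\begin{align*}
W(s_0,t_0+r)&=\int_Va(x)e^{2\pi\imi x\cdot s_0}\,b(x+r+t_0)\,dx,\\
\frac{W(s_0-r,t_0+r)}{\gamma(r)}&=\int_V\gamma(x)a(x)e^{2\pi\imi x\cdot s_0}\,\frac{b(x+r+t_0)}{\gamma(x+r)}\,dx
\end{align*}
vanishes for all $r\in V$. This contradicts \eqref{corr}.

For real $s,t$, the entire function $\zeta\mapsto W(s+\zeta h,t)$ is therefore zero-free and bounded by $Ce^{C|\zeta|^2}$. Its logarithm is a polynomial of degree at most two. Hence $\partial_h^3L_1(s)+\partial_h^3L_3(s+t)=0$, and both terms are constant.
\end{proof}

In the next three lemmas we assume that $f$ is indecomposable and $\dim V\ge2$. We write $\cH=\{H_A(x),H_B(x):x\in V\}$.

\begin{lemma}\label{irr}
There is no real subspace $0\ne V'\ne V$ such that $V'_\C$ is invariant under $\cH$.
\end{lemma}
\begin{proof}
Suppose that $V'$ is such a subspace. If $0\ne v\in V'\cap V'^\perp$, then $\partial_v^2A=v\cdot H_Av=0$. So $A$ is affine on $\R v$, which contradicts the decay of $a$. Thus $V=V'\oplus V'^\perp$. The mixed derivatives of $A$ and $B$ vanish, and $f$ is decomposable by Lemma~\ref{split}.
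\end{proof}

\begin{lemma}\label{temp}
Each $L\in\cL$ has polynomial growth on $V$, and, in the sense of distributions,
\begin{equation}\label{ann}
\omega_{F,x}\,\FT L=0,\qquad\forall(F,x)\in\{A,B\}\times V.
\end{equation}
\end{lemma}
\begin{proof}
We use the test function method familiar from Liouville type theorems. Note that $\omega_{F,x}(\eta)=\eta\wedge H_F(x)\eta+O(|\eta|^3)$. By Lemma~\ref{irr}, these quadratic terms have no common zero on the unit sphere of $V$, and by compactness finitely many of them have none. Let $\Theta_k$ be the corresponding functions from Lemma~\ref{key}, and put
\[
\xi=\sum_k|\Theta_k|^2,\qquad\kappa=\FT\big(\xi(\eta)\xi(-\eta)\big).
\]
Then $\kappa\in\cE$ is real and even. The Taylor series of $\xi$ starts with a positive definite quartic form. So the moments of $\kappa$ of order less than $8$ vanish, and
\begin{equation}\label{mom}
\int_V\kappa(s)\,l(s)^8ds>0
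\end{equation}
for every nonzero real linear form $l$.

By Lemma~\ref{logs} and Fubini's theorem, the scalar functions $\Theta\in\cE$ satisfying \eqref{conv} form an ideal. Therefore $\kappa*L=0$. Choose $M$ as in \eqref{car} for $L$. Then $u=M-\Re L$ is positive and $\kappa*u=0$.

Let $\rho(x)=(1+|x|^2)^{1/2}$, $w=e^{-\rho}$ and $w_R(x)=w(x/R)$. All derivatives of $w$ are $O(w)$, and $w(x+s)\le e^{|s|}w(x)$. For large $R$, Taylor's formula gives, uniformly in $x$,
\[
R^8(\kappa*w_R)(Rx)=\frac1{8!}\int_V\kappa(s)\,\partial_s^8w(x)\,ds+O(R^{-1})w(x).
\]
Moreover $\partial_s^8w=\big((\partial_s\rho)^8+O(|s|^8/\rho)\big)w$, and the norm of the linear form $s\mapsto\partial_s\rho(x)$ tends to $1$ as $x\to\infty$. By \eqref{mom}, there are $\epsilon,C,D>0$ such that for all large $R$
\[
R^8\,\kappa*w_R\ge\epsilon w_R-C\,\mathbf 1_{\{|x|\le DR\}}.
\]
We integrate this against $u$. By Lemma~\ref{logs}, the left hand side gives $R^8\int(\kappa*u)w_R=0$. It follows that
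\[
\int_{|x|\le2DR}u\le C\int_{|x|\le DR}u
\]
with $C$ independent of $R$. So the integrals of $u$ over balls grow polynomially.

By \eqref{car}, $|\nabla u|\le|\nabla L|\le Cu$. Hence $u(x)\le C\int_{|y-x|\le1}u(y)dy$, and $u$, $\nabla L$, $L$ have polynomial growth. Now \eqref{conv} means that $\Theta\,\FT L=0$, which is \eqref{ann}.
\end{proof}

\begin{lemma}\label{poly}
Both elements of $\cL$ are polynomials.
\end{lemma}
\begin{proof}
Suppose that the support of $\FT L$ contains $h\ne0$ for some $L\in\cL$. By \eqref{ann}, $\omega_{A,x}(h)=0$ for all $x$. So the gradient of $A(x+h)-A(x)$ is parallel to $h$, and
\begin{equation}\label{diff}
A(x+h)-A(x)=G(h\cdot x)
\end{equation}
with a smooth function $G$ on $\R$. The number $\nu=h\cdot h$ is nonzero, since otherwise $A(nh)$ would be affine in $n\in\Z$, contrary to the decay of $a$.

Assume first that $G'$ has no nonzero period; in particular it is not constant. Then the smooth functions $\tau\mapsto(G'(r+\tau)-G'(r))/\tau$, $r\in\R$, have no common zero. Since
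\[
\omega_{A,x+h}(\eta)-\omega_{A,x}(\eta)=\big(G'(h\cdot x+h\cdot\eta)-G'(h\cdot x)\big)\,\eta\wedge h,
\]
equation \eqref{ann} shows that $(h\cdot\eta)\,\eta\wedge h$ annihilates the Fourier transforms of both elements of $\cL$. Thus $\partial_h\partial_wL_1=\partial_h\partial_wL_3=0$ for $w\in h^\perp$. By Lemma~\ref{split}, $f$ is decomposable, a contradiction.

Hence $G'$ is periodic, and $\Re G(r)=\alpha r+\beta(r)$ with $\beta$ continuous and periodic. Iterating \eqref{diff}, we obtain
\[
\Re A(x+nh)=\Re A(x)+\tfrac12\alpha\nu n^2+O(|n|),\qquad n\in\Z,
\]
uniformly in the slab $|h\cdot x|\le|\nu|$. As $a$ is bounded, $\alpha\nu\le0$. If $\alpha=0$, then $\Re A(nh)/n$ tends to the mean value of the almost periodic sequence $\beta(k\nu)$ both for $n\to+\infty$ and for $n\to-\infty$. This is incompatible with exponential decay in both directions.

So $\alpha\nu<0$, and $|a(x)|\le Ce^{-\epsilon(h\cdot x)^2}$ for some $\epsilon>0$. Lemma~\ref{hudson} gives $(h\cdot\eta)^4\FT L=0$. Since $h\cdot h\ne0$, the point $h$ is not in the support of $\FT L$, again a contradiction.
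\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For existence it is enough, by induction on the dimension, to show that an indecomposable $f$ with $\dim V\ge2$ is Gaussian. By Lemmas~\ref{split} and~\ref{poly}, we only have to exclude that some $L\in\cL$ is a polynomial of degree $d\ge3$. Let $P$ be its homogeneous part of degree $d$.

Equation \eqref{ann} says that the Taylor series of $\omega_{F,x}$, evaluated at $\frac{\imi}{2\pi}\nabla$, annihilates $L$. The terms of degree $d-2$ give
\begin{equation}\label{top}
\partial_{Hv}\partial_wP=\partial_v\partial_{Hw}P,\qquad H\in\cH,\quad v,w\in V_\C.
\end{equation}
Hence $N=\{v\in V_\C:\partial_vP=0\}$ is a proper $\cH$-invariant subspace. Let $v'+\imi v''\in N$ with $v',v''$ real. For real $x$, the polynomial $P(x+\alpha v'+\beta v'')$ is holomorphic in $\alpha+\imi\beta$. Its real part is nonpositive, because $\Re L$ is bounded above. So it is constant, and $v',v''\in N$. By Lemma~\ref{irr}, $N=0$.

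For $H,H'\in\cH$ and $u,v,w\in V_\C$, repeated use of \eqref{top} gives
\[
\partial_{HH'u}\partial_v\partial_wP=\partial_u\partial_{Hv}\partial_{H'w}P=\partial_{H'Hu}\partial_v\partial_wP.
\]
As $d\ge3$, this implies $[H,H']u\in N=0$. So the operators in $\cH$ commute and have a common eigenvector $v\in V_\C$. We shall prove that $\partial_vL_1$ and $\partial_vL_3$ are affine. This gives $v\in N$, the desired contradiction.

By Lemma~\ref{irr}, $v$ is not proportional to a real vector, so $\ell(x)=v\cdot x$ maps $V$ onto $\C$. A smooth function on $V$ whose gradient is everywhere parallel to $v$ is therefore an entire function of $\ell$. In particular, $\partial_vF=G_F(\ell)$ with $G_F$ entire, for $F\in\{A,B\}$. The function $\psi_t(x)=a(x)b(x+t)$ satisfies $\FT\psi_t=W(\cdot,t)$ and
\begin{equation}\label{first}
\partial_v\psi_t=g_t(\ell)\psi_t,\qquad g_t(z)=G_A(z)+G_B(z+\ell(t)).
\end{equation}

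Suppose that $G_A$ and $G_B$ are affine, so that $g_t(z)=\mu z+\mu'\ell(t)+\mu''$. The Fourier transform of \eqref{first} reads
\[
-2\pi\imi\,\ell(s)=\frac{\mu}{2\pi\imi}\big(\partial_vL_1(s)+\partial_vL_3(s+t)\big)+\mu'\ell(t)+\mu''.
\]
Then $\mu\ne0$, and $\partial_vL_1$, $\partial_vL_3$ are affine.

Otherwise $G_F''(\ell(x))\ne0$ for some $F$ and $x$. The derivative of $\omega_{F,x}(\eta)$ with respect to $x$ along $v$ is
\[
\big(G_F'(\ell(x)+\ell(\eta))-G_F'(\ell(x))\big)\,\eta\wedge v.
\]
This is $\ell(\eta)\,\eta\wedge v$ times a smooth function that does not vanish at $0$. The distributions in \eqref{ann} are supported at $0$, so $v\wedge\nabla\partial_vL_j=0$ for $j=1,3$. Thus $\partial_vL_j=S_j(\ell)$ with polynomials $S_1,S_3$.

Put $p_t(z)=S_1(z)+S_3(z+\ell(t))$. Then $\partial_v\FT\psi_t=p_t(\ell)\FT\psi_t$, that is, $p_t(\frac{\imi}{2\pi}\partial_v)\psi_t=2\pi\imi\,\ell\psi_t$. With \eqref{first} and $\nu=v\cdot v$, we arrive at
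\begin{equation}\label{ode}
p_t\Big(\frac{\imi}{2\pi}\Big(\nu\frac{d}{dz}+g_t(z)\Big)\Big)1=2\pi\imi z,\qquad z\in\C.
\end{equation}
In particular $p_t$ is not constant. If $\nu=0$, then \eqref{ode} shows that $g_t$ has polynomial growth. If $\nu\ne0$, the zero-free entire function $Y=\exp(\nu^{-1}\int g_t)$ solves $p_t(\frac{\imi\nu}{2\pi}\frac d{dz})Y=2\pi\imi zY$, and so has finite order by Gronwall's inequality. In both cases $g_t$ is a polynomial. It is not constant by \eqref{ode}, so the left hand side of \eqref{ode} has degree $\deg p_t\deg g_t$. Hence $\deg p_t=1$.

Thus $S_1(z)+S_3(z+r)$ has degree exactly one in $z$ for every $r\in\C$. The polynomial $r\mapsto S_1'(0)+S_3'(r)$ has no root, so it is constant. Therefore $S_3$ and $S_1$ are affine, which completes the proof of existence.

For uniqueness, note that by Lemma~\ref{split} one of $L_1,L_3$ has a nonzero third derivative along each $V_k$, $k\ge1$. So the linear span of the operators $\partial_wH_{L_j}(x)$, where $j=1,3$ and $w,x\in V$, is the algebra spanned by the orthogonal projections onto $V_1,\dots,V_r$. These projections are its minimal idempotents.
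\end{proof}

The Gaussian factor is governed by the five arguments of Abel's relation for the dilogarithm.

\begin{lemma}\label{gauss}
Let $M_j$, $j\in[4]$, be symmetric operators on $V_\C$ with $\Im(x\cdot M_jx)>0$ for $0\ne x\in V$. A Gaussian function of the Faddeev type whose exponents have quadratic parts $\pi\imi\,x\cdot M_jx$ exists if and only if
\[
M_2=M_1M_3=M_3M_1,\qquad M_0=\frac{M_1-M_2}{1-M_2},\qquad M_4=\frac{M_3-M_2}{1-M_2}.
\]
\end{lemma}
\begin{proof}
The Fourier transformation replaces $M$ by $-M^{-1}$. So $c_3$ corresponds to $Q=(M_2^{-1}-1)^{-1}$. With $R=(M_3-M_1^{-1})^{-1}$, the quadratic part of \eqref{W} is
\[
t\cdot M_3t-(s+M_3t)\cdot R(s+M_3t)=s\cdot M_0s+t\cdot M_4t+(s+t)\cdot Q(s+t).
\]
The mixed terms give $Q=-RM_3$, that is, $M_2=M_1M_3$. Since $M_2$ is symmetric, $M_1$ and $M_3$ commute. The remaining terms give $M_0$ and $M_4$. Conversely, these equalities imply \eqref{W} for Gaussians without linear terms and with suitable constant factors.
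\end{proof}

\section{Functions of the beta pentagon type}
We can now state the converse of Kashaev's theorem.

\begin{theorem}\label{thm2}
A regular function $\phi\colon[4]\times\R^2\to\C$ is of the beta pentagon type over $\R$ if and only if
\begin{equation}\label{main}
\phi_j(x,y)=\lambda\,\varphi^{f,g}_j(\lambda x,\lambda y),\qquad\forall j\in[4],
\end{equation}
where $f$ and $g$ are regular functions of the Faddeev type over $\R$, and either $\lambda>0$, or $f$ and $g$ are Gaussian and $\lambda\in\C\setminus\{0\}$ has $|\arg\lambda|<\pi/4$. The function $\phi$ determines $\lambda$, and it determines each $f_j$ and $g_j$ up to a constant factor.
\end{theorem}

To pass from Theorem~\ref{thm1} to Theorem~\ref{thm2}, let $\R^{n,n}$ be $\R^n\times\R^n$ with the form $(t,x)\cdot(t',x')=tx'+t'x$, where juxtaposition is the standard scalar product. We define the \emph{kernel} $K$ of $\phi$ by
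\[
\phi_j(x,y)=\int_{\R^n}e^{2\pi\imi yt}K_j(t,x)\,dt.
\]
The next lemma is essentially the computation by which Kashaev proved his theorem. The view of the kernel as a quantum dilogarithm over $\R\times\R$ appears in \cite[Section~2.1]{GK2}.

\begin{lemma}\label{equiv}
A regular $\phi$ is of the beta pentagon type over $\R^n$ if and only if its kernel is of the Faddeev type over $\R^{n,n}$.
\end{lemma}
\begin{proof}
Put $k_j(s,y)=\tilde K_j(s,-y)$, so that $\phi_j(x,y)=\int e^{2\pi\imi xs}k_j(s,y)ds$. Relation \eqref{fad} for $K$ reads
\[
k_1(s,y)k_3(t,v)=\iint e^{2\pi\imi(sv+ty-wz)}k_4(t-w,v-z)k_2(w,z)k_0(s-w,y-z)\,dw\,dz.
\]
We multiply by $e^{2\pi\imi(xs+ut)}$ and integrate over $s$ and $t$, which is an invertible operation. After the shifts $s\mapsto s+w$, $t\mapsto t+w$, the exponent on the right becomes $2\pi\imi$ times
\[
t(u+y)+w(x+y+u+v-z)+s(x+v),
\]
and we obtain \eqref{beta}.
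\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $\ell_\pm=t/\lambda\pm\lambda x/2$, so that $2tx=\ell_+^2-\ell_-^2$. These are the coordinates in the orthogonal basis $v_\pm=(\lambda/2,\pm1/\lambda)$. Every pair of orthogonal non-isotropic complex lines is spanned by $v_\pm$ for some $\lambda\ne0$, and for real lines we can take $\lambda>0$. For $\lambda>0$, formula \eqref{main} is equivalent to
\begin{equation}\label{kernel}
K_j=f_j(\ell_+)\,\bar g_j(\ell_-).
\end{equation}
Complex conjugation of \eqref{fad} shows that $g$ is of the Faddeev type over $\R$ exactly when $\bar g$ is so for the opposite form. By Lemma~\ref{equiv}, \eqref{main} with $\lambda>0$ thus defines a solution, which is Kashaev's theorem. Conversely, if $\phi$ is a solution and is not Gaussian, Theorem~\ref{thm1} splits $K$ along two real lines. This is \eqref{kernel} with $\lambda>0$.

We turn to Gaussians, where $\bar g_j$ is continued holomorphically from $\R$. If $|\arg\lambda|<\pi/4$ and a one-variable Gaussian also decays on $\lambda\R$, then it decays in the narrow sectors between $\R$ and $\lambda\R$. Its integrals over the two lines therefore agree. Consequently, \eqref{main} and \eqref{kernel} remain equivalent for such $\lambda$ when $\phi$, $f$, $g$ are Gaussian. Rotating the contour in \eqref{beta} in the same way, we see that $\phi$ is then a solution if and only if $\varphi^{f,g}$ is one. This proves the remaining part of the ``if'' statement.

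Let now $\phi$ be a Gaussian solution, and let $M_j$ be the operators attached to $K$. They commute by Lemma~\ref{gauss}. If $M_1$ had a double eigenvalue, it would have an isotropic eigenvector $v$. The isotropic lines of $\R^{1,1}\otimes\C$ are real, so $v\cdot M_1v=0$ would contradict the decay of $K_1$. Hence $M_1$ has two distinct eigenvalues, and $M_jv_\pm=\mu_j^\pm v_\pm$ for some $\lambda$ and all $j$.

Multiplying $\lambda$ by a power of $\imi$, we may assume that $|\arg\lambda|\le\pi/4$. We have
\[
0<\Im(\bar v_\pm\cdot M_jv_\pm)=\pm\cos(2\arg\lambda)\,\Im\mu_j^\pm.
\]
So $|\arg\lambda|<\pi/4$ and $\pm\Im\mu_j^\pm>0$. The quadratic part of $\log K_j$ is $\pi\imi(\mu_j^+\ell_+^2-\mu_j^-\ell_-^2)$, so \eqref{kernel} holds with Gaussians $f_j$ and $g_j$. By the preceding paragraph, \eqref{main} holds and $\varphi^{f,g}$ is a solution. By Lemmas~\ref{equiv} and~\ref{split}, the constant factors of $f$ and $g$ can be chosen so that both are of the Faddeev type.

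Finally, \eqref{kernel} implies
\begin{equation}\label{wave}
(\lambda^4\partial_t^2-4\partial_x^2)\log K_0=0.
\end{equation}
Since $K_0$ decays, $\partial_t^2\log K_0\not\equiv0$. This determines $\lambda^4$, and hence $\lambda$. Then \eqref{kernel} determines $f_j$ and $g_j$ up to constants.
\end{proof}

Lemma~\ref{equiv} and Theorem~\ref{thm1} also give the answer in every dimension.

\begin{corollary}
A regular $\phi$ is of the beta pentagon type over $\R^n$ if and only if there are real linear coordinates $\ell_1,\dots,\ell_n,\ell_1',\dots,\ell_n'$ on $\R^{n,n}$ with $2tx=\sum_k(\ell_k^2-\ell_k'^2)$, and integers $0\le p,q\le n$, such that
\[
K_j=G_j\prod_{k=1}^pf_j^{(k)}(\ell_k)\prod_{k=1}^q\bar g_j^{(k)}(\ell_k'),\qquad\forall j\in[4].
\]
Here $f^{(k)},g^{(k)}$ are regular functions of the Faddeev type over $\R$, and $G$ is a Gaussian function of the Faddeev type in the remaining coordinates.
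\end{corollary}

\begin{example}\label{ex:dilog}
Let $\Phi_\hbar$ be Faddeev's quantum dilogarithm in the normalization of \cite{K}. Choose $\alpha_j,\beta_j>0$ with $\alpha_j+\beta_j<1/(2\sqrt\hbar)$ and
\begin{gather*}
\alpha_1=\alpha_0+\alpha_2,\qquad\alpha_3=\alpha_2+\alpha_4,\\
\beta_1=\beta_0+\alpha_4,\qquad\beta_3=\alpha_0+\beta_4,\qquad\beta_2=\beta_1+\beta_3.
\end{gather*}
The functions $e^{2\pi\alpha_jx}\Phi_\hbar(x+\imi\alpha_j+\imi\beta_j)$ belong to $\cE$. With suitable constant factors they are of the Faddeev type, by the charged pentagon identity of \cite{AK1}. So the non-Gaussian case of Theorem~\ref{thm2} occurs, and it contains the charged versions of Examples~4 and~5 of \cite{K}.
\end{example}

\begin{example}
Lemma~\ref{gauss} with $V=\R$ and $M_1=M_3=1+\imi$ gives a Gaussian $f$ of the Faddeev type. For $g=f$ and non-real $\lambda$ close to $1$, the function \eqref{main} is still regular. By the uniqueness of $\lambda$, complex dilations cannot be omitted from Theorem~\ref{thm2}.
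\end{example}

\begin{example}\label{ex:euler}
The solution $\mathrm B(2\pi\imi(x+y-\imi0),-2\pi\imi(y+\imi0))$ of \cite{KLV,K}, given by Euler's beta function, has the kernel
\[
K_j(t,x)=(1+e^{-t})^{-2\pi\imi x}.
\]
Here $\partial_x^2\log K_0=0$ and $\partial_t^2\log K_0\not\equiv0$, so \eqref{wave} fails for every $\lambda\ne0$. Thus Theorem~\ref{thm2} does not extend to all bounded real analytic kernels.
\end{example}

\begin{thebibliography}{99}
\bibitem{AK1} J.~E.~Andersen and R.~Kashaev, \emph{A TQFT from quantum Teichm\"uller theory}, Comm. Math. Phys. \textbf{330} (2014), 887--934.
\bibitem{AK2} J.~E.~Andersen and R.~Kashaev, \emph{A new formulation of the Teichm\"uller TQFT}, arXiv:1305.4291.
\bibitem{AK3} J.~E.~Andersen and R.~Kashaev, \emph{Complex quantum Chern--Simons}, arXiv:1409.1208.
\bibitem{CCK} J.~Chung, S.-Y.~Chung and D.~Kim, \emph{Characterizations of the Gelfand--Shilov spaces via Fourier transforms}, Proc. Amer. Math. Soc. \textbf{124} (1996), 2101--2108.
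\bibitem{F} L.~D.~Faddeev, \emph{Discrete Heisenberg--Weyl group and modular group}, Lett. Math. Phys. \textbf{34} (1995), 249--254.
\bibitem{GK1} S.~Garoufalidis and R.~Kashaev, \emph{A meromorphic extension of the 3D index}, arXiv:1706.08132.
\bibitem{GK2} S.~Garoufalidis and R.~Kashaev, \emph{Quantum dilogarithms over local fields and invariants of 3-manifolds}, arXiv:2306.01331.
\bibitem{GJM} K.~Gr\"ochenig, P.~Jaming and E.~Malinnikova, \emph{Zeros of the Wigner distribution and the short-time Fourier transform}, arXiv:1811.03937.
\bibitem{H} R.~L.~Hudson, \emph{When is the Wigner quasi-probability density non-negative?}, Rep. Math. Phys. \textbf{6} (1974), 249--252.
\bibitem{K} R.~Kashaev, \emph{On beta pentagon relations}, arXiv:1403.1298.
\bibitem{KLV} R.~Kashaev, F.~Luo and G.~Vartanov, \emph{A TQFT of Turaev--Viro type on shaped triangulations}, arXiv:1210.8393.
\bibitem{RW} D.~Radchenko and C.~Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.
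\end{thebibliography}

\end{document}
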